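# Unbiased risk estimation and optimal shrinkage under arbitrary adaptive sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shrinkage estimators are routinely applied to bandit experiments and to collections of sequentially stopped trials. In this article, we study the compound estimation of $p$ fixed normal means when the sampling scheme is unknown and may treat each unit differently. We construct an unbiased risk estimate (URE) that is valid for all such schemes. Estimators based on it are asymptotically as good as the best smooth or monotone shrinkage rule. For a fixed pilot sample size and horizon their regret is of order $p^{-1/2}$, which is the minimax order. In contrast, every estimator that uses only the final sample sizes and sample means has non-vanishing worst-case regret. We also show that, with $m$ pilot observations per unit, the minimax rate for estimating the loss is $\min\{\sqrt{m/p},\,p^{-1/4}\}$.

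## 1 Introduction

Compound decision theory and shrinkage estimation, which began with [14] and [7], show that many parallel means are best estimated together, even when no prior links them. For fixed sample sizes the theory is well developed. Nonparametric maximum likelihood attains the performance of the best separable rule when the variances are equal [8]. Unequal variances are treated in [4, 19], and by minimizing Stein's unbiased risk estimate [17] in [6, 10, 20].

In this article, the sample sizes are chosen *adaptively*, by a scheme that the statistician does not know. Three features of modern experiments lead to this setting. First, bandit algorithms and sequential tests make the sample means biased and non-normal [13, 16], so Stein's formula no longer applies. Second, the algorithm is often proprietary or unrecorded. Third, different units are often run under different rules, and an experimenter who expects a large effect may stop differently from one who does not.

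Shrinkage for online and adaptive experiments is studied in [5, 15] under a normal approximation for the sample means. The closest work is that of Adusumilli, Gu and Tao [1]. They prove that nonparametric maximum likelihood remains regret consistent under adaptive sampling, provided the means are drawn from a common prior independently of the algorithm. They also show that the usual Tweedie formula can fail. As they point out, their method solves the compound problem when the experiments are exchangeable, and exchangeability may not hold when the algorithms differ across experiments. To our knowledge, it has remained open whether oracle performance is possible in that case.

We show that it is, and that it requires a different kind of estimator. No function of the final sample sizes and sample means can succeed, which rules out all the methods above. An estimator that uses the interim data does succeed, uniformly over all schemes and at the optimal rate.

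The plan of proving that a risk estimate is uniformly close to the loss, and then minimizing it, follows [11, 20]. Our risk estimate is a feedback-robust moment function in the sense of Bonhomme, Dano and Graham [3], who characterize such functions for panel models with independent, identically distributed units. Unbiased estimators that do not depend on later stopping boundaries appear in [12]. The new elements here are the explicit risk identity, its uniform analysis for fixed means and dependent units, a modification for frequent monitoring, and the lower bounds.

Sec. 2 formulates the model, and Sec. 3 constructs the URE. Its uniform convergence and the resulting risk optimality are given in Sec. 4. Sec. 5 treats monotone shrinkage, Sec. 6 gives the lower bounds, and Sec. 7 concludes. All proofs are in the appendix.

## 2 Adaptively Sampled Normal Means

Unit $i=1,\dots,p$ has a fixed unknown mean $\theta_i$, known covariates $z_i\in[0,1]^d$ with $d\ge0$, and a stream of independent $\mathcal N(\theta_i,\sigma^2)$ observations $X_{i1},X_{i2},\dots$. The streams are independent and $\sigma^2$ is known.

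A *sampling scheme* first reveals a pilot sample of $m\ge1$ observations from every unit. In each later round it either halts or requests the next observation of one unit. The decision is an arbitrary measurable function of the labelled data revealed so far and of private, independent randomization. The scheme halts almost surely, and $N_i\ge m$ denotes the final sample size of unit $i$. The statistician sees the revealed data but does not know the scheme. Any bandit algorithm that samples each arm at least $m$ times is of this form, and so is any collection of stopping rules that use at least $m$ observations.

We choose the scale so that $\sigma^2=m$. The pilot mean then has variance one, and large $m$ corresponds to nearly continuous monitoring. Write
$$
Y_{in}=\frac1n\sum_{l\le n}X_{il},\qquad v_n=\frac mn,\qquad \Delta_{in}=Y_{in}-Y_{i,n-1},\qquad \tau_n^2=v_{n-1}-v_n .
$$
The sequence $(Y_{in}-\theta_i)_{n\ge m}$ is distributed as a Brownian motion observed at the times $v_n$. Hence the $\Delta_{in}$, $n>m$, are independent $\mathcal N(0,\tau_n^2)$ variables, and $Y_{in}$ is independent of $\Delta_{i,m+1},\dots,\Delta_{in}$. Moreover, $\sup_n|Y_{in}-\theta_i|$ has moments of all orders, with second moment at most 4. The $\tau_n$ decrease, and
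$$
m\tau_n^2\le1,\qquad m/n^2\le\tau_n^2,\qquad \sum_{n>m}\tau_n^2=1. \tag{1}
$$

A *rule* $f$ gives the estimate $\hat\theta_i^f=f(v_{N_i},Y_{iN_i},z_i)$. The loss is $l_p(\theta,\hat\theta)=p^{-1}\|\hat\theta-\theta\|^2$. The *regret* of an estimator against a class $\mathcal G$ of rules is
$$
\mathrm{Reg}(\hat\theta;\mathcal G)=\mathbb E\,l_p(\theta,\hat\theta)-\mathbb E\inf_{f\in\mathcal G}l_p(\theta,\hat\theta^f).
$$
The second term is the risk of the oracle that picks the best rule knowing both $\theta$ and the data.

**Remark 1.** Our guarantees hold for every pair consisting of a mean vector and a scheme. They therefore allow any association between the mean of a unit and the way it is sampled.

The following lemma is the only property of a scheme that our upper bounds use, apart from the martingale structure shown in its proof.

**Lemma 1.** *For $n>m$, let $\eta_{in}$ be a function of $X_{i1},\dots,X_{in}$ with values in a separable Hilbert space. Suppose that $\mathbb E(\eta_{in}\mid X_{i1},\dots,X_{i,n-1})=0$ and that $Q=\sum_i\sum_{n>m}\mathbb E\|\eta_{in}\|^2<\infty$. Then, under every scheme, $\sum_i\sum_{n=m+1}^{N_i}\eta_{in}$ has mean zero and second moment at most $Q$.*

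The conventional empirical Bayes estimators treat $Y_{iN_i}$ as $\mathcal N(\theta_i,v_{N_i})$ and fit a prior or a rule by likelihood, moments or Stein's formula. They are functions of $(N_i,Y_{iN_i},z_i)_{i\le p}$. We call any such function a *summary estimator*.

## 3 URE Estimates

The loss of a rule involves the unobserved product of $\theta_i$ with the final estimate. Stein's identity cannot be applied to this product at a random time. It can, however, be applied to each *change* of the estimate, because the decision to take observation $n$ is made before that observation is seen.

Let $F_{in}$, $n\ge m$, be the estimate that would be reported if unit $i$ stopped at $n$. It may be any function of $(Y_{im},X_{i,m+1},\dots,X_{in})$ that is continuously differentiable in its last argument. We assume that the function and this derivative have polynomial growth. Define
$$
\hat C_i(F)=Y_{im}F_{im}-\frac{\partial F_{im}}{\partial Y_{im}}+\sum_{n=m+1}^{N_i}\Big\{X_{in}(F_{in}-F_{i,n-1})-m\frac{\partial F_{in}}{\partial X_{in}}\Big\}, \tag{2}
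$$
$$
U_i(F)=F_{iN_i}^2-2\hat C_i(F)+Y_{im}^2-1. \tag{3}
$$

**Theorem 1.** *(i) For every $\theta$ and every scheme with bounded sample sizes, $\mathbb E\,U_i(F)=\mathbb E(F_{iN_i}-\theta_i)^2$.*

*(ii) Up to null sets, $U_i(F)$ is the only statistic with this property that is a function of $(Y_{im},X_{i,m+1},\dots,X_{iN_i})$ not depending on the scheme.*

**Remark 2.** For the sample mean $F_{in}=Y_{in}$, formula (3) reduces to
$$
v_{N_i}+\sum_{n=m+1}^{N_i}(2n-1)(\tau_n^2-\Delta_{in}^2).
$$
This is the nominal variance plus a correction for adaptivity.

The variance of (3) can be of order $m$, because the running mean has a rough path. When $m$ is large, we replace the running mean inside $\hat C_i$ by a smoother sequence that never moves further than $r$ from it.

For $0<r\le1$ let $V_r(u)=u^2/(r^2-u^2)$ on $(-r,r)$. Put $D_{im}=0$, and let $D_{in}\in(-r,r)$ be the unique solution of
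$$
D_{in}+\tau_n^2V_r'(D_{in})=D_{i,n-1}+\Delta_{in}. \tag{4}
$$
Set $W_{in}=Y_{in}-D_{in}$. For $r=0$, set $D_{in}=0$ and $W_{in}=Y_{in}$. The singular drift in (4) plays the same role as the one that confines Brownian motion to an interval in the taboo process [9].

**Lemma 2.** *Let*
$$
\Gamma_r=m\sum_{n>m}\mathbb E\big\{(W_{in}-W_{i,n-1})^2+m(\partial W_{in}/\partial X_{in})^2\big\}.
$$
*Then $\Gamma_0\le2m$, and $\Gamma_r\le C/r^2$ for $0<r\le1$, where $C$ is an absolute constant.*

For a rule $f$, let $F^{f}_{in}=f(v_n,W_{in},z_i)$ and
$$
\mathrm{URE}_r(f)=\frac1p\sum_{i=1}^p\Big\{(\hat\theta_i^f)^2-2\hat C_i(F^{f})+Y_{im}^2-1\Big\}. \tag{5}
$$
For $r=0$ this is the average of the unbiased estimates (3). For $r>0$ it has a bias of order $r$. It is always a convex quadratic function of $f$, and it is computed without knowledge of the scheme.

The *URE estimator* $\hat\theta^{\mathrm{URE}}$ over a class $\mathcal G$ uses a measurably chosen rule that minimizes (5) over $\mathcal G$ to within $1/p$.

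## 4 Theoretical Properties of URE Estimates

### 4.1 Uniform Convergence of URE

Let $s=\lfloor d/2\rfloor+3$. Let $\mathcal F_L$ be the class of functions $f(v,x,z)$ on $[0,1]\times\mathbb R\times[0,1]^d$ whose partial derivatives of orders $0,\dots,s$ are continuous and bounded in absolute value by $L(1+|x|)^s$. Put
$$
K_\theta=1+\frac1p\sum_i|\theta_i|^{2s+2},\qquad \varepsilon_{m,p}=\min\Big\{\sqrt{m/p},\ p^{-1/4}\Big\}.
$$
From now on, $C$ and $c$ denote positive constants that depend only on $d$.

**Theorem 2.** *Take $r=0$ if $m\le\sqrt p$ and $r=p^{-1/4}$ otherwise. For every $\theta$ and every sampling scheme,*
$$
\mathbb E\sup_{f\in\mathcal F_L}\big|\mathrm{URE}_r(f)-l_p(\theta,\hat\theta^f)\big|\le C(1+L)K_\theta\,\varepsilon_{m,p}.
$$

No upper bound on the sample sizes is required.

**Remark 3.** Suppose that $N_i\le Am$ for all $i$. The posterior mean under a prior $G$ on $[-B,B]$ is
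$$
f_G(v,x)=\frac{\int u\,e^{(xu-u^2/2)/v}\,dG(u)}{\int e^{(xu-u^2/2)/v}\,dG(u)}.
$$
Its derivatives with respect to $(x/v,1/v)$ are joint cumulants of bounded variables. Multiplying by a smooth cutoff in $v$ that equals one on $[1/A,1]$ therefore places all the $f_G$ in a single $\mathcal F_L$, with $L$ depending on $A,B,d$. The same holds for the normal-prior rules $(\lambda x+v\,z^T\beta)/(\lambda+v)$ with $0\le\lambda\le\infty$ and bounded $\beta$.

### 4.2 Risk Optimality

**Corollary 1.** *Let $\mathcal G\subset\mathcal F_L$ and choose $r$ as in Theorem 2. For every $\theta$ and every scheme,*
$$
\mathrm{Reg}(\hat\theta^{\mathrm{URE}};\mathcal G)\le C(1+L)K_\theta\,\varepsilon_{m,p}.
$$

For bounded $L$ and $K_\theta$ the regret thus vanishes uniformly in $m$. By Remark 3, when $N_i\le Am$ the URE estimator is asymptotically at least as good as any empirical Bayes estimator whose fitted prior lies on $[-B,B]$, however that prior is fitted.

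Letting $L$ grow gives asymptotic optimality in the sense of Robbins when stopping is informative about the means.

**Corollary 2.** *Fix $m$. Suppose that each unit is sampled by its own stopping rule. Suppose that the triples consisting of $\theta_i$, $z_i$ and this rule are independent draws from one arbitrary law with $\mathbb E|\theta_1|^{2s+2}<\infty$. Take $\mathcal G=\mathcal F_{L_p}$, where $L_p\to\infty$ and $L_p=o(\sqrt p)$. Then*
$$
\limsup_{p\to\infty}\mathbb E\,l_p(\theta,\hat\theta^{\mathrm{URE}})\le\mathbb E\big\{\theta_1-\mathbb E(\theta_1\mid N_1,Y_{1N_1},z_1)\big\}^2 .
$$

## 5 Semiparametric URE Estimators

Smoothness in the sample size can be replaced by monotonicity, so that units with fewer observations are shrunk more. Suppose that $N_i\le T$, and let $\mathcal M_L$ consist of the rules
$$
f(v_n,x,z)=(1-b_n)x+b_nz^T\beta,\qquad 1\ge b_m\ge\dots\ge b_T\ge0,\quad\|\beta\|_1\le L .
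$$
For fixed sample sizes, monotone shrinkage factors were introduced in [20] and combined with a regression location in [10]. Here we use $r=0$.

**Theorem 3.** *For every $\theta$ and every scheme with $N_i\le T$,*
$$
\mathbb E\sup_{f\in\mathcal M_L}\big|\mathrm{URE}_0(f)-l_p(\theta,\hat\theta^f)\big|\le C(1+L)K_\theta\sqrt{\frac{m\log(2T)}p}.
$$
*The regret of the URE estimator over $\mathcal M_L$ satisfies the same bound with a larger $C$.*

## 6 Lower Bounds

Let $\mathcal R(\hat\theta;\mathcal G)$ be the supremum of $\mathrm{Reg}(\hat\theta;\mathcal G)/K_\theta$ over all $\theta\in\mathbb R^p$ and all schemes with $N_i\le 2m$. Throughout this section $L\ge2$ and $T\ge2m$.

### 6.1 Summary Estimators

**Theorem 4.** *For all $m$ and $p$, every summary estimator satisfies $\mathcal R(\hat\theta;\mathcal F_L)\ge c$ and $\mathcal R(\hat\theta;\mathcal M_L)\ge c$.*

The proof uses only two-stage schemes with $N_i\in\{m,2m\}$. For a known scheme the summaries are sufficient. When the scheme is unknown, the interim data carry information that no asymptotically optimal estimator can discard. There is no conflict with [1], where the scheme is independent of the means.

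### 6.2 Arbitrary Estimators

**Theorem 5.** *For all $m$ and $p$, every estimator satisfies*
$$
\mathcal R(\hat\theta;\mathcal F_L)\ge c\,p^{-1/2},\qquad \mathcal R(\hat\theta;\mathcal M_L)\ge c\min\big\{1,\sqrt{m/p}\big\}.
$$

For fixed $m$, $T$ and $L$, the minimax regret against either class is therefore of exact order $p^{-1/2}$, and the URE estimator attains it. Against monotone rules, vanishing regret is impossible unless $m=o(p)$.

**Remark 4.** The rate $p^{-1/2}$ is a cost of adaptivity. The second bound is proved with $N_i\in\{m,m+1\}$, against fixed rules that shrink toward zero. If these sample sizes were fixed in advance, James–Stein shrinkage within each of the two groups would match those rules up to $O(1/p)$.

### 6.3 Frequent Monitoring

The next theorem shows that both regimes of $\varepsilon_{m,p}$ are unavoidable.

**Theorem 6.** *For all $m$ and $p$ there is a constant $a\in[0,2]$ with the following property. Let $\mathcal G\subset\mathcal F_2$ consist of the two rules $f=x$ and $f=a$. Then every data-driven choice $\hat f\in\mathcal G$ satisfies*
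$$
\mathcal R(\hat\theta^{\hat f};\mathcal G)\ge c\,\varepsilon_{m,p}.
$$
*Consequently, no estimate of the loss can improve the order of the bound in Theorem 2.*

## 7 Conclusion and Discussion

Stein's unbiased risk estimate has a unique scheme-free counterpart for adaptively sampled data. Minimizing it solves the compound estimation problem without a prior, without exchangeability and without knowledge of the scheme.

Two quantitative gaps remain. Theorems 3 and 5 differ by a factor $\sqrt{\log(2T)}$. Also, when $m\to\infty$, the rate $\varepsilon_{m,p}$ is sharp for estimating the loss and for selecting a rule. For estimators allowed to leave the class, we have only placed the minimax regret against $\mathcal F_L$ between $p^{-1/2}$ and $\varepsilon_{m,p}$.

**Unequal known variances.** Suppose that unit $i$ has variance $\omega_im$ with known $0<\omega_i\le1$. Multiply both derivative terms in (2), the constant 1 in (3) and (5), and $\tau_n^2$ in (4) by $\omega_i$. Theorems 1–3 then hold with the same proofs, since their estimates use only upper bounds on the variances.

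## Appendix: Proofs and Derivations

**Proof of Lemma 1.** Given the randomization and all the data revealed so far, a newly requested observation of unit $i$ is $\mathcal N(\theta_i,m)$. Adding the $\eta_{in}$ in the order in which they are revealed therefore gives a martingale. Each pair $(i,n)$ is used at most once, so the second moment of the martingale is at most $Q$. It converges almost surely and in $L^2$ to the stated sum. $\square$

**Proof of Theorem 1.** Define
$$
\eta_{im}=(Y_{im}-\theta_i)F_{im}-\frac{\partial F_{im}}{\partial Y_{im}},\qquad
\eta_{in}=(X_{in}-\theta_i)(F_{in}-F_{i,n-1})-m\frac{\partial F_{in}}{\partial X_{in}}\quad(n>m).
$$
Telescoping gives
$$
\hat C_i(F)-\theta_iF_{iN_i}=\sum_{n=m}^{N_i}\eta_{in}. \tag{6}
$$
Let $\xi$ be standard normal, and let $g$ be continuously differentiable with $g,g'$ of polynomial growth. Integration by parts [17] gives
$$
\mathbb E\{\xi g(\xi)-g'(\xi)\}=0,\qquad \mathbb E\{\xi g(\xi)-g'(\xi)\}^2=\mathbb Eg(\xi)^2+\mathbb Eg'(\xi)^2 .
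$$
Both identities extend coordinatewise to Hilbert-valued $g$. Thus each $\eta_{in}$ is conditionally centered, and for $n>m$,
$$
\mathbb E\|\eta_{in}\|^2=m\,\mathbb E\|F_{in}-F_{i,n-1}\|^2+m^2\,\mathbb E\|\partial F_{in}/\partial X_{in}\|^2 . \tag{7}
$$
Part (i) follows from (6), Lemma 1 and $\mathbb E(Y_{im}^2-1)=\theta_i^2$.

For (ii), let $H_n$ be the difference of two such statistics when the sample size is $n$. The scheme with $N_i=m$ gives $\mathbb E_\theta H_m=0$ for all $\theta$, so $H_m=0$ by completeness.

Suppose that $H_{n-1}=0$. Stop at $n$ if $(Y_{im},X_{i,m+1},\dots,X_{i,n-1})$ lies in a given Borel set, and at $n-1$ otherwise. As the set is arbitrary, for almost every past and all rational $\theta_i$ we have
$$
\int H_n(\text{past},x)\,e^{-(x-\theta_i)^2/(2m)}\,dx=0,
$$
with absolute convergence. Uniqueness of the Laplace transform gives $H_n=0$ almost everywhere. $\square$

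**Proof of Lemma 2.** We drop the index $i$. The case $r=0$ follows from (1).

Let $r>0$, and put $V=V_1$, $u_n=D_n/r$ and $t_n=\tau_n/r$. With $\omega=1-u^2$, we have
$$
V'(u)=2u/\omega^2,\qquad 0<V''(u)\le8/\omega^3,\qquad V'(u)^2/4=\omega^{-4}-\omega^{-3}.
$$
In particular,
$$
280\,\omega^{-3}\le V'(u)^2/4+C. \tag{8}
$$

Write $\Delta_n=\tau_n\xi$. By (4), $u_n$ minimizes
$$
u\mapsto V(u)+\frac{(u-u_{n-1}-t_n\xi)^2}{2t_n^2},
$$
and the minimum equals $V(u_n)+t_n^2V'(u_n)^2/2$. We bound the minimum by a trial value. Let $\omega=1-u_{n-1}^2$.

If $|t_n\xi|\le\omega/4$, try $u=u_{n-1}+t_n\xi$. On the segment from $u_{n-1}$ to this point, $1-u^2\ge1-|u|\ge\omega/4$. Taylor's formula bounds the minimum by
$$
V(u_{n-1})+V'(u_{n-1})t_n\xi+256\,t_n^2\xi^2/\omega^3 .
$$
If $|t_n\xi|>\omega/4$, try $u=u_{n-1}$. This gives the bound
$$
V(u_{n-1})+\xi^2/2\le V(u_{n-1})+8t_n^2\xi^4/\omega^2 .
$$

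The variable $\xi$ is independent of $u_{n-1}$, and the linear term has mean zero by symmetry. Taking expectations and using (8),
$$
\mathbb EV(u_n)+\tfrac12t_n^2\,\mathbb EV'(u_n)^2\le\mathbb EV(u_{n-1})+t_n^2\big\{\tfrac14\mathbb EV'(u_{n-1})^2+C\big\}.
$$
All terms are finite by induction. Sum over $n$, using $u_m=0$, $V\ge0$ and $t_n\le t_{n-1}$. We obtain
$$
\sum_{n>m}\tau_n^2\,\mathbb EV_r'(D_n)^2=\sum_{n>m}t_n^2\,\mathbb EV'(u_n)^2\le C/r^2. \tag{9}
$$

By (4), $W_n-W_{n-1}=\tau_n^2V_r'(D_n)$. Implicit differentiation gives
$$
\frac{\partial W_n}{\partial X_n}=\frac1n\cdot\frac{\alpha_n}{1+\alpha_n},\qquad\alpha_n=\tau_n^2V_r''(D_n).
$$
Since $\{\alpha/(1+\alpha)\}^2\le\alpha$, (1) gives $m(\partial W_n/\partial X_n)^2\le\tau_n^4V_r''(D_n)$. Also $V_r''\le (V_r')^2+C/r^2$ by (8). Combining these bounds with (1) and (9) proves the lemma. $\square$

**Proof of Theorem 2.** We first embed the class in a Hilbert space. Let $\chi(x)=(1+x^2)^{(s+1)/2}$, and let $\mathcal H$ be the Sobolev space $H^s$ on $(0,1)\times\mathbb R\times(0,1)^d$. For $f\in\mathcal F_L$, the derivatives of $f/\chi$ up to order $s$ are bounded by $CL/(1+|x|)$. Hence $\|f/\chi\|_{\mathcal H}\le CL$.

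Since $s-(d+2)/2\ge3/2$, Sobolev's theorem embeds $\mathcal H$ continuously in the bounded functions with bounded, Hölder continuous gradient. The representer $\Psi(v,x,z)\in\mathcal H$ of point evaluation is therefore bounded and has a bounded continuous derivative. With $\Phi=\chi\Psi$,
$$
f=\langle f/\chi,\Phi\rangle,\qquad\|\Phi\|+\|\partial_v\Phi\|+\|\partial_x\Phi\|\le C(1+|x|)^{s+1}.
$$

Let $\eta_{in}\in\mathcal H$ be the terms of (6) for the sequence $\Phi_{in}=\Phi(v_n,W_{in},z_i)$. By (5) and (6),
$$
\begin{aligned}
\mathrm{URE}_r(f)-l_p(\theta,\hat\theta^f)
={}&\frac1p\sum_i(Y_{im}^2-1-\theta_i^2)-\frac2p\Big\langle f/\chi,\ \sum_i\sum_{n=m}^{N_i}\eta_{in}\Big\rangle\\
&-\frac2p\sum_i\theta_i\big(F^f_{iN_i}-\hat\theta_i^f\big)\\
={}&(\mathrm I)+(\mathrm{II})+(\mathrm{III}).
\end{aligned}
$$

The summands of (I) are independent and centered, with variances $4\theta_i^2+2$. So $\mathbb E|(\mathrm I)|\le CK_\theta p^{-1/2}$.

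In (III), $|F^f_{iN_i}-\hat\theta_i^f|\le Lr(2+\sup_n|Y_{in}|)^s$. So $\mathbb E\sup_f|(\mathrm{III})|\le CLK_\theta r$.

For (II), drop the index $i$ and put $J_n=W_n-W_{n-1}$. Both $W_n$ and $W_{n-1}$ lie within $1+|\Delta_n|$ of $Y_n$, and $|J_n|\le2+|\Delta_n|$. Hence
$$
\|\Phi_n-\Phi_{n-1}\|\le C(1+|Y_n|)^{s+1}(1+|\Delta_n|)^{s+1}(\tau_n^2+|J_n|),
$$
$$
\|\partial\Phi_n/\partial X_n\|\le C(1+|Y_n|)^{s+1}\,|\partial W_n/\partial X_n| .
$$
The variables $\Delta_n$, $J_n$ and $\partial W_n/\partial X_n$ are functions of $\Delta_{m+1},\dots,\Delta_n$, and so are independent of $Y_n$. The event $|\Delta_n|>1$ contributes at most a multiple of $\mathbb E|\Delta_n|^{2s+4}\le C\tau_n^4$. Thus (7) gives
$$
\mathbb E\|\eta_n\|^2\le C(1+|\theta|^{2s+2})\;m\big\{\tau_n^4+\mathbb EJ_n^2+m\,\mathbb E(\partial W_n/\partial X_n)^2\big\}.
$$
By (1), the sum over $n>m$ is at most $C(1+|\theta|^{2s+2})(1+\Gamma_r)$.

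The pilot terms $\eta_{im}$ are independent and centered, with $\mathbb E\|\eta_{im}\|^2\le C(1+|\theta_i|^{2s+2})$. Lemma 1 and the Cauchy–Schwarz inequality now give
$$
\mathbb E\sup_f|(\mathrm{II})|\le CLK_\theta\sqrt{(1+\Gamma_r)/p}.
$$
Lemma 2 and the choice of $r$ complete the proof. $\square$

**Proof of Corollary 1.** The loss of the selected rule exceeds the oracle loss by at most
$$
\frac1p+2\sup_{f\in\mathcal G}|\mathrm{URE}_r(f)-l_p(\theta,\hat\theta^f)| .
$$
Apply Theorem 2, and note that $1/p\le\varepsilon_{m,p}$. $\square$

**Proof of Corollary 2.** Apply Corollary 1 conditionally on the triples. Every smooth compactly supported $f$ eventually belongs to $\mathcal F_{L_p}$, so the upper limit is at most $\mathbb E(\hat\theta_1^f-\theta_1)^2$. Such functions are dense in $L^2$ of the law of $(v_{N_1},Y_{1N_1},z_1)$. $\square$

**Proof of Theorem 3.** Let $\mathcal E(F)$ be the sum of (6) over $i$. It is linear in $F$. The difference between the URE and the loss is $(\mathrm I)-2\mathcal E(F^f)/p$, with (I) as above.

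We reduce monotone weights to steps, as in [11, Lemma 2.1] and [10, 20]. Write $1-b_n=\sum_{j=m}^T\alpha_j1_{\{n\ge j\}}$, where $\alpha_j\ge0$ and $\sum_j\alpha_j\le1$. Then
$$
\sup_{f\in\mathcal M_L}|\mathcal E(F^f)|\le\max_j\big|\mathcal E(Y_{in}1_{\{n\ge j\}})\big|+2L\max_{j,\,l\le d}\big|\mathcal E(z_{il}1_{\{n\ge j\}})\big| .
$$

Put $e_{in}=(X_{in}-\theta_i)\Delta_{in}-m/n$. By (1) and (7), $\mathbb Ee_{in}^2\le2m\tau_n^2$. For $j>m$,
$$
\mathcal E(Y_{in}1_{\{n\ge j\}})=\sum_i1_{\{N_i\ge j\}}(X_{ij}-\theta_i)Y_{i,j-1}+\sum_i\sum_{n=j}^{N_i}e_{in}, \tag{10}
$$
$$
\mathcal E(z_{il}1_{\{n\ge j\}})=\sum_i1_{\{N_i\ge j\}}(X_{ij}-\theta_i)z_{il}. \tag{11}
$$
For $j=m$, the second sum in (10) starts at $n=m+1$. The remaining terms are then sums of independent centered pilot variables, with expected absolute value at most $CK_\theta\sqrt p$.

We use the following maximal inequality. Suppose that $M_1,\dots,M_J$ and $Q\ge0$ satisfy $\mathbb E\exp(\lambda M_j-\lambda^2Q/2)\le1$ for all $j$ and all real $\lambda$. For $\lambda>0$, Jensen's inequality gives $\mathbb E(\lambda\max_j|M_j|-\lambda^2Q/2)\le\log(2J)$. Hence
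$$
\mathbb E\max_j|M_j|\le\sqrt{2\log(2J)\,\mathbb EQ}. \tag{12}
$$

Each sum in (10) and (11) is a martingale when its terms are added in the order revealed. The first sum in (10) has conditionally normal increments, so (12) applies with $Q=m\sum_i\sup_nY_{in}^2$. For (11) it applies with $Q=mp$.

For the second sum in (10), we use the inequality $e^{x-x^2/2}\le1+x+x^2/2$, as in [2]. It shows that (12) applies with
$$
Q=\sum_i\sum_{n=m+1}^T\big\{e_{in}^2+\mathbb E(e_{in}^2\mid X_{i1},\dots,X_{i,n-1})\big\},\qquad\mathbb EQ\le4mp .
$$
In all three cases $\mathbb EQ\le CK_\theta mp$, and $J\le(d+1)T$. This proves the first assertion. The second follows as in Corollary 1. $\square$

**A reduction for the lower bounds.** We use the two-point method [18, Chapter 2]. We draw the $\theta_i$ independently from a prior and give unit $i$ a randomized stopping rule indexed by $\theta_i$. The units are run one after another. For each realized $\theta$ this is a legitimate scheme. Our priors have $\mathbb EK_\theta\le C$, so a positive lower bound on the average regret gives the same bound on $\mathcal R$, up to a constant.

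We write $\mathrm H^2=\int(\sqrt{dP}-\sqrt{dP'})^2$. We use the facts that $\mathrm{TV}\le\mathrm H\le\sqrt{\mathrm{KL}}$ and that $\mathrm H^2$ is subadditive over products. Our stopping rules depend only on block sums. The residuals within blocks are thus independent of everything else and can be ignored.

Theorems 4 and 5 share one construction. Take $\theta_i\sim\mathcal N(0,1)$, so that $(\theta_i,Y_{im})$ has the centered normal law $P$ with covariance
$$
\Sigma=\begin{pmatrix}1&1\\1&2\end{pmatrix}.
$$
For $j=0,1$, let $Q_j=\mathcal N(0,\Sigma_j)$ with $\Sigma_j\preceq\Sigma$ and $\det\Sigma_j\ge1/16$. Then $\rho_j=dQ_j/dP\le4$.

Under hypothesis $j$, *mark* unit $i$ with probability $q\rho_j(\theta_i,Y_{im})$, where $q\le1/8$. A unit is marked with total probability $q$, and a marked unit has law $Q_j$. Marked units receive one sample size and unmarked units another. Let $O_i$ be the information on unit $i$ that the estimator may use: either all its data or its summary.

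**Lemma 3.** *Suppose that, for a marked unit, $O_i$ has the same law under both hypotheses and $\mathbb E_j(\theta_i\mid O_i)=a_jY_{iN_i}$. Let $f_j$ equal $a_jx$ at the marked sample size and $x/(1+v)$ at the other. Let $t$ be the total variation distance between the two laws of $(O_2,\dots,O_p)$. Then every estimator based on the $O_i$ satisfies*
$$
\frac12\sum_{j=0}^1\mathbb E_j\big\{l_p(\theta,\hat\theta)-l_p(\theta,\hat\theta^{f_j})\big\}\ge\frac q4(1-t)(a_1-a_0)^2\,\mathbb E(Y_{1N_1}^2\mid\text{marked})-64q^2 .
$$

*Proof.* Let $\mu_j=\mathbb E_j(\theta_i\mid O_i)$. The units are independent, so the excess risk in coordinate $i$ is
$$
\mathbb E_j(\hat\theta_i-\mu_j)^2-\mathbb E_j(\hat\theta_i^{f_j}-\mu_j)^2 .
$$
For a marked unit, $\mu_j=\hat\theta_i^{f_j}$.

For an unmarked unit, $\hat\theta_i^{f_j}$ is the posterior mean under $P$, and the posterior variance under $P$ is at most one. The posterior under hypothesis $j$ is this posterior reweighted by $1-q\rho_j$. Hence
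$$
|\mu_j-\hat\theta_i^{f_j}|=\frac{q\,\big|\mathbb E_P\{(\theta_i-\hat\theta_i^{f_j})\rho_j\mid O_i\}\big|}{1-q\,\mathbb E_P(\rho_j\mid O_i)}\le8q .
$$

Finally, on the event that unit $i$ is marked,
$$
\sum_j(\hat\theta_i-\mu_j)^2\ge(a_1-a_0)^2Y_{iN_i}^2/2 .
$$
Integrate this against the common law of $O_i$ and the minimum of the two laws of the other units, which has mass $1-t$. $\square$

**Proof of Theorem 4.** Let marked units continue to $2m$, and let the others stop at $m$. Take
$$
\Sigma_0=\begin{pmatrix}1/2&1/2\\1/2&1\end{pmatrix},\qquad\Sigma_1=\begin{pmatrix}5/8&7/16\\7/16&1\end{pmatrix}.
$$
Both satisfy the conditions on $\Sigma_j$. Under both $Q_j$, the variance of $Y_{im}$ is $1$ and that of $\theta_i+Y_{im}$ is $5/2$.

For a marked unit, $Y_{i,2m}=(Y_{im}+\theta_i+\xi)/2$ with an independent standard normal $\xi$. This is $\mathcal N(0,7/8)$ under both hypotheses. The unmarked units contribute the $\mathcal N(0,2)$ density minus $q$ times the $\mathcal N(0,1)$ density, again under both. The summaries therefore have identical laws, and $t=0$.

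The covariances of $\theta_i$ and $Y_{i,2m}$ for a marked unit are $1/2$ and $17/32$. So $a_0=4/7$ and $a_1=17/28$. Both lie in $[1/2,1]$, so $f_j\in\mathcal M_L$. Taking the coefficient of $x$ to be affine in $v$ shows that $f_j\in\mathcal F_2$ as well.

Lemma 3 gives the lower bound $q/3584-64q^2$, which is a positive constant for $q=2^{-19}$. $\square$

**Proof of Theorem 5.** Let marked units stop at $m$, and let the others continue to $m+l$, where $l\in\{1,m\}$. Under $Q_j$, let $Y_{im}\sim\mathcal N(0,1/4)$ and
$$
\theta_i\mid Y_{im}\sim\mathcal N(a_jY_{im},1/4),\qquad a_0=0,\quad a_1=1/2 .
$$
The conditions on $\Sigma_j$ hold. We have $f_j\in\mathcal M_L$ for $l=1$. For $l=m$, affine interpolation in $v$ gives $f_j\in\mathcal F_2$.

Let $g$ and $g_j$ be the densities of the data of a unit with $m+l$ observations when $(\theta_i,Y_{im})$ has law $P$ and $Q_j$, respectively. Then $g_j\le4g$. Under $g_j$, the mean of the last $l$ observations given $Y_{im}$ is $\mathcal N(a_jY_{im},1/4+m/l)$. Hence $\mathrm{KL}(g_0,g_1)\le l/(32m)$.

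The marked data have the same law under both hypotheses. The unmarked data have subdensity $g-qg_j\ge g/2$. For one unit, therefore,
$$
\mathrm H^2\le q^2\int\frac{(g_0-g_1)^2}{2g}\le8q^2\int(\sqrt{g_0}-\sqrt{g_1})^2\le\frac{q^2l}{4m}.
$$
Take $q=\min\{2^{-14},\sqrt{m/(pl)}\}$. Then $t\le1/2$, and Lemma 3 gives the lower bound $q/128-64q^2\ge q/256$. The choices $l=m$ and $l=1$ give the two assertions. $\square$

**Proof of Theorem 6.** Put $l=\lceil m/\sqrt p\rceil$, $h=l/m\le1$ and $k=\lfloor1/h\rfloor$. Since $\max\{p^{-1/2},1/m\}\le h\le p^{-1/2}+1/m$,
$$
\varepsilon_{m,p}/\sqrt2\le(ph)^{-1/2}\le\sqrt h .
$$
Let $\delta=c_0(ph)^{-1/2}$. We choose a small absolute constant $c_0$ first, and then a small absolute constant $h_0\le1/2$.

*The case $h>h_0$.* Here it suffices to prove a bound of order $p^{-1/2}$. Take $a=0$, $N_i=m$ and $\theta_i\sim\mathcal N(0,1)$. Given the data, the difference of the two losses is centered normal with variance $2p^{-2}\sum_iY_{im}^2$. Either choice has conditional regret equal to $(2\pi)^{-1/2}$ times the standard deviation. Its expectation is at least $cp^{-1/2}$.

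From now on assume $h\le h_0$. We drop the index $i$.

*Step 1: two sampling populations.* Let $\theta$ be uniform on $\{-1,0,1\}$. The unit is inspected after $m+jl$ observations, for $j=0,\dots,k$. At look $j$, put
$$
t_j=1+jh,\qquad S_j=\frac1m\sum_{n\le m+jl}X_n,\qquad\bar Y_j=S_j/t_j .
$$
The increments $\zeta_j=S_j-S_{j-1}$ are $\mathcal N(\theta h,h)$.

The ordinary posterior is $\pi_j(\theta)\propto\exp(\theta S_j-\theta^2t_j/2)$. When $|S_j|\le4$, it is bounded below by an absolute constant $\kappa>0$. Let $\nu(\pm1)=1$ and $\nu(0)=-2$, and put $\pi_j^\pm=\pi_j\pm\delta\nu$. We require $c_0\le\kappa/6$, so that $\pi_j^\pm\ge\kappa/2$ when $|S_j|\le4$. Define
$$
\gamma_0=\tfrac14\,1_{\{|S_0|\le1\}},\qquad\gamma_j=\Big\{1-\tfrac18\sqrt h\,(|\zeta_j|+h)\Big\}1_{\{|S_j|\le4\}}\quad(0<j<k),\qquad\gamma_k=0 .
$$

Under hypothesis $\pm$, let $\tilde\pi_j^\pm$ be the posterior of $\theta$ on arrival at look $j$. The unit continues with probability
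$$
\gamma_j\,\pi_j^\pm(\theta)/\tilde\pi_j^\pm(\theta). \tag{13}
$$
Then, given the observed path, it continues with probability $\gamma_j$ under both hypotheses. After it continues, the posterior of $\theta$ is $\pi_j^\pm$.

We check by induction that (13) is at most one. At $j=0$ we have $\tilde\pi_0^\pm=\pi_0$, and (13) is at most $1/3$. For $j\ge1$, put
$$
\Lambda(\theta)=e^{\theta\zeta_j-\theta^2h/2},\qquad A=\sum_\theta\pi_{j-1}\Lambda,\qquad B=\sum_\theta\nu\Lambda .
$$
Bayes' formula gives $\pi_j=\pi_{j-1}\Lambda/A$ and
$$
\tilde\pi_j^\pm-\pi_j^\pm=\pm\delta\,\frac{\nu\,(\Lambda-A\mp\delta B)-\pi_jB}{A\pm\delta B}.
$$
The denominator is at least $\pi_{j-1}^\pm(0)\ge\kappa/2$. If $\gamma_j>0$, then $|\zeta_j|\le8$, so $|\Lambda-A|$ and $|B|$ are at most $C(|\zeta_j|+h)$. As $\delta\le c_0\sqrt h$,
$$
\tilde\pi_j^\pm/\pi_j^\pm\ge1-Cc_0\sqrt h\,(|\zeta_j|+h)\ge\gamma_j
$$
for small $c_0$, as required.

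*Step 2: the data are nearly indistinguishable.* The two observed laws differ only in the conditional densities of the $\zeta_j$. Relative to $\mathcal N(0,h)$ these are $A\pm\delta B$, where $B=2(e^{-h/2}\cosh\zeta_j-1)$. Under $\mathcal N(0,h)$,
$$
\mathbb EB^2=4(\cosh h-1)\le4h^2 .
$$
Each step therefore has $\chi^2$ divergence at most $C\delta^2h^2$. By the chain rule, one unit has
$$
\mathrm{KL}\le Ck\delta^2h^2\le C\delta^2h=Cc_0^2/p .
$$
For small $c_0$, the two laws of all $p$ units are within $1/4$ in total variation.

*Step 3: the risks of the sample mean differ.* Let $J$ be the last look and $R^\pm=\mathbb E^\pm(\bar Y_J-\theta)^2$. We have
$$
\bar Y_j-\bar Y_{j-1}=(\zeta_j-h\bar Y_{j-1})/t_j,\qquad\sum_\theta\nu(\theta)\theta=0,\qquad\sum_\theta\nu(\theta)\theta^2=2 .
$$
Given the path and continuation at look $j-1$, the conditional mean of $\theta(\bar Y_j-\bar Y_{j-1})$ is thus $(h/t_j)(w_{j-1}\pm2\delta)$. Here
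$$
w_{j-1}=\sum_\theta\pi_{j-1}(\theta)\,\theta(\theta-\bar Y_{j-1})
$$
is observable, and $|w_{j-1}|\le5$. Telescoping gives
$$
R^\pm=\mathbb E(\theta^2-2\theta\bar Y_0)+\mathbb E^\pm Z\mp4\delta\,\mathbb E^\pm\sum_{j=1}^J\frac h{t_j},\qquad Z=\bar Y_J^2-2\sum_{j=1}^J\frac h{t_j}w_{j-1}.
$$
The statistic $Z$ has bounded second moment under both hypotheses. By Step 2 and the Cauchy–Schwarz inequality,
$$
|\mathbb E^+Z-\mathbb E^-Z|\le C\,\mathrm H\le C\delta\sqrt h .
$$

Next we show that $\mathbb P^+(J=k)\ge c$. Continuation at look 0 has a fixed positive probability; condition on it. Each later increment has conditional mean in $[-h,h]$ and conditional second moment at most $2h$. The total drift is therefore at most 1, and the stopped martingale part has variance at most 2. By Doob's inequality, the probability of leaving $[-4,4]$ is at most $1/2$. The probability of stopping before look $k$ for the other reason is at most
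$$
k\sqrt h\,(\sqrt{2h}+h)/8<1/3 .
$$
So the conditional probability of $J=k$ is at least $1/6$.

Since $\sum_{j\le k}h/t_j\ge1/4$, we conclude that $R^--R^+\ge c_1\delta$ for an absolute constant $c_1>0$, once $h_0$ is small.

*Step 4: selection.* The probability (13) at look 0 is at most $1/3$, so $R^\pm\ge2/3$. Also $R^\pm\le4$. The constant rule $a$ has risk $2/3+a^2$ under both hypotheses. Choose $a\in[0,2]$ so that this equals $(R^++R^-)/2$.

The sample mean is then better on average by at least $c_1\delta/2$ under $+$, and worse by at least $c_1\delta/2$ under $-$. The realized difference of the two losses is an average of $p$ independent terms with bounded variance. Its expected deviation from its mean is at most $Cp^{-1/2}$.

By Step 2, the two probabilities of choosing the worse rule sum to at least $3/4$. The two average regrets therefore sum to at least
$$
\tfrac38c_1\delta-Cp^{-1/2}.
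$$
Since $\delta\sqrt p=c_0/\sqrt h$, this is at least $c\delta\ge c'\varepsilon_{m,p}$ for small $h_0$.

The last assertion of the theorem follows because minimizing any estimate of the loss has regret at most twice its expected uniform error. $\square$
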